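\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A computational threshold for affine phase retrieval\\ with Fourier measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In affine phase retrieval a known reference is added to a signal before its intensities are recorded. We ask how strong the reference must be when the data are the unmasked Fourier intensities of a random periodic signal with $k$ nonzero entries among $N$, as in crystallography. Up to logarithmic factors, the critical energy is $\mu=k^2/N$. Above it, one Fourier synthesis recovers a finite-alphabet signal exactly, even when the noise is as strong as the signal. Below it, for every reference and every fixed positive noise level, low-degree polynomials of the data are asymptotically no better than a constant guess, although recovery can be statistically possible. We also solve the crystallographic problem without a reference in time $\exp(O(\mu\log^2N))$. These results give a rigorous basis to the hardness parameter $\mu$ that Elser, Lan and Bendory found experimentally.
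\end{abstract}

\section{Introduction}
\subsection{Problem setup}
Affine phase retrieval asks for a vector $x$ given the $m$ numbers $|\ip{a_j,x}+b_j|^2$, where the $a_j$ and the bias vector $b$ are known. For Gaussian $a_j$, Huang and Xu \cite{HX} proved that the least squares loss is strongly convex if $b$ is well spread and $\|b\|_2\ge c_0\sqrt m\|x\|_2$. They left Fourier measurements as an open problem.

The Fourier case is the one in which a reference is really needed. Gaussian phase retrieval is tractable even with $b=0$ \cite{SQW}, whereas the methods used for periodic signals appear to take exponential time. Random masks are not available for crystals, and side information, such as a heavy atom or a known fragment, enters additively \cite{ELB}.

Let $G$ be a product of at most three cyclic groups, of order $N$. The signal $x\in[-1,1]^G$ has i.i.d.\ entries with $\PP(x_a\neq0)=p$. We put
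\[
k=pN,\qquad \mu=k^2/N .
\]
A \emph{reference} is a known vector $v\in\R^G$, and $b=\hat v$ is its bias vector. For every nontrivial character $\chi$ of $G$ we observe
\begin{equation}\label{eq:model}
y(\chi)=|\hat x(\chi)+b(\chi)+\hat g(\chi)|^2 .
\end{equation}
The noise $g$ is independent of $x$ and has i.i.d.\ $\mathcal N(0,\sigma^2p)$ entries, with $0\le\sigma\le2$. This is the usual crystallographic model for unexplained density \cite{Read}, and $\sigma^2$ is the noise-to-signal ratio when the nonzero entries have size one. The zero frequency is not observed, so we assume $\sum_av_a=0$. The \emph{energy} of the reference is
\[
s=\|v\|_2^2=\|b\|_2^2/N .
\]
We study two questions. \emph{How much energy does a reference need in order to make \eqref{eq:model} easy? How hard is the problem when it has less?}

\subsection{Related Work}
\subsubsection{Affine and holographic phase retrieval}
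Injectivity of affine measurements was studied in \cite{GSWX}. For Fourier data, \cite{Barm} analyzes holographic references that are spatially separated from a compactly supported object. A periodic signal fills its whole cell, so no such separation is possible.

Crystallographers have long recovered missing atoms from known ones by superposing copies of the autocorrelation \cite{Buerger}. Our Algorithm~\ref{al:1} is essentially the classical $\alpha$-synthesis \cite{RS}. What we add is a uniform error bound for it, and a proof that no low-degree estimator works with a much weaker reference.

\subsubsection{Crystallographic phase retrieval}
This is the case $b=0$. Elser, Lan and Bendory \cite{ELB} observed that the running time of a standard heuristic grows exponentially in $k^2/N$. Bendory and Edidin \cite{BE} list provable algorithms, noisy data and finite alphabets among the missing parts of the theory.

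The existing quantitative guarantees for general sparse signals stop at $k\approx\sqrt N$, where the autocorrelation ceases to have isolated peaks. This is so for the algorithm of \cite{JOH}, which treats zero-padded data with $k\le N^{1/2-\varepsilon}$, and for the recent stability bounds of \cite{ZZ}. The latter paper also proves generic local stability up to $N^{1-\varepsilon}$, without a bound on the constant. For prime $N$ there is a number-theoretic method based on integer factoring \cite{HGS}, which requires exact data.

\subsubsection{Low-degree polynomials}
Unconditional lower bounds against all efficient algorithms are out of reach for random problems. A standard substitute is to rule out polynomials of low degree. Degree $\operatorname{polylog}N$ is the usual proxy for polynomial time on noisy problems, and it captures spectral methods and many iterative ones.

We use the cumulant bound of Schramm and Wein \cite{SW}. Conditioning on a latent variable inside that bound also appears in \cite{EGV}. The guessing step in Section~\ref{se:below} is in the spirit of subexponential algorithms for sparse PCA \cite{DKWB}.

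\subsection{Our contributions}
We show that both questions are governed by $\mu$.

\begin{theorem}[Informal]
Let $\sqrt N\log N\le k\le N/\log^5N$. Fix a noise level $\sigma\in(0,1]$, and let the entries of $x$ be integer multiples of a fixed number $1/B$. There is a constant $C=C(B,\sigma)$ such that the following hold.
\begin{enumerate}
\item[(i)] If $s+1\le\mu/(2D)^C$, then for every reference of energy $s$, polynomials of degree $D$ in $y$ estimate $x$ asymptotically no better than a constant.
\item[(ii)] If $s\ge C\mu\log N$ and the reference is well spread, then $x$ is recovered exactly with high probability in $O(N\log N)$ operations.
\item[(iii)] With no reference, a list that contains $x$ with high probability can be computed in time $\exp(C\mu\log^2N)$. For noiseless data this yields a signal with the observed intensities.
\end{enumerate}
\end{theorem}

In the units of \cite{HX}, the threshold is $\|b\|_2\approx\sqrt k\,\|x\|_2$. Thus the reference needs only a fraction of about $k/N$ of the energy of the signal, and no design of the reference lowers this fraction by more than logarithmic factors for estimators of polylogarithmic degree.

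We also show that the barrier in (i) is computational. A Gaussian reference whose energy is about $k/N$ times the threshold already allows almost exact recovery, in the time stated in (iii). The same argument reduces the affine problem with a very weak reference to the noisy crystallographic problem, so (i) is evidence of hardness for the latter as well.

\subsection{Notations}
\subsubsection{Basic notations}
For $u\in\R^G$ we write $\hat u(\chi)=\sum_au_a\overline{\chi(a)}$ and $\check u_a=u_{-a}$, and $*$ denotes convolution. We write $u^\circ$ for $u$ with its entry at $0$ replaced by zero, and $\tilde u$ for $u$ minus its average. At most $8$ characters satisfy $\chi^2=1$, and at most $8$ sites solve an equation $2a=t$.

For a random variable, $\|X\|_{L^q}=(\E|X|^q)^{1/q}$. For a tensor, $\|\cdot\|_F$ is the Euclidean norm of its entries. The letters $c,C$ and the symbol $\lesssim$ stand for universal constants unless a dependence is stated, and $N$ is assumed large. For an integer $B\ge1$ we put $\cA_B=[-1,1]\cap B^{-1}\mathbb Z$.

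\subsubsection{Cumulants}
The joint cumulant of bounded complex random variables is
\[
\cum(X_1,\dots,X_n)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}\E\prod_{j\in S}X_j ,
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. It is multilinear. It vanishes if the variables split into two independent nonempty groups, and in particular if $n\ge2$ and one of them is constant.

Since $\sum_\pi(|\pi|-1)!\le n^n$, its modulus is at most $n^n$ when all $|X_j|\le1$. For the same reason, the $n$th cumulant of $x_a$ has modulus at most $pn^n$. We also use the law of total cumulance \cite{Br}:
\begin{equation}\label{eq:total}
\cum(X_1,\dots,X_n)=\sum_\pi\cum\Big(\cum(X_j:j\in S\mid\theta):S\in\pi\Big).
\end{equation}

\subsection{Organization}
Section~\ref{se:lower} proves the lower bound. Section~\ref{se:above} gives the algorithm above the threshold, and Section~\ref{se:below} treats weak or absent references. Section~\ref{se:disc} lists open problems. Appendix~\ref{ap:A} contains supporting lemmas, and Appendix~\ref{ap:B} proves the moment estimate of Section~\ref{se:above}.

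\section{The low-degree barrier for weak references}\label{se:lower}
The main obstacle is that the intensities are dependent, and that they fluctuate far more than the noise does when $\sigma$ is small. We therefore regard the lost phases as latent variables. Conditioning on them removes the Gaussian part of $\hat x$ from the cumulants exactly. What remains is a sum over graphs whose inner vertices have degree at least three. Roughly, each leaf of such a graph costs $s/\mu$ and each cycle costs $1/\mu$.

\begin{theorem}\label{th:lower}
There is a universal constant $C$ with the following property. Let $0<p\le1$, $0<\sigma\le2$ and $D\ge1$. Let $v$ be any reference such that
\[
r:=\frac{s+1}{\mu}\le\Big(\frac{\sigma}{4D}\Big)^{C}.
\]
Then for every $a\in G$ and every real polynomial $f$ of degree at most $D$,
\[
\E\big(f(y)-x_a\big)^2\ \ge\ \Var(x_a)-r^{1/C}p^2 .
\]
\end{theorem}

\begin{remark}
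The coefficients of $f$ may depend on $v$ and $a$. For a binary signal $\Var(x_a)=p(1-p)$, so the possible gain over a constant is negligible. If $k\ge N^{1/2+\varepsilon}$ and $s\le\mu N^{-\varepsilon}$, the theorem excludes degrees up to $N^{c\varepsilon}$, even at noise level $\sigma=N^{-c\varepsilon}$.

The bound persists if $y$ is replaced by Poisson counts with means proportional to $y$, because conditional expectation given $y$ does not raise the degree.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Put $\rho=\sqrt r$ and $\lambda=10\rho$. For large $C$ we have
\begin{equation}\label{eq:small}
1/k\le1/\mu\le\rho\le\lambda<1 .
\end{equation}
Call a character $\chi$ \emph{hidden} if $\chi^2\ne1$ and $|b(\chi)|^2\le\rho k$, and \emph{exposed} otherwise. Let $\beta(\chi)=|b(\chi)|^2$ if $\chi$ is hidden, and $\beta(\chi)=k$ if it is exposed. At most $8+Ns/(\rho k)$ characters are exposed, and $Ns\le\rho^2k^2$. Hence
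\begin{equation}\label{eq:beta}
\beta(\bar\chi)=\beta(\chi)\le k,\qquad \sum_\chi\beta(\chi)\le Ns+8k+\frac{Ns}\rho\le\lambda k^2 .
\end{equation}

\medskip\noindent\textbf{Step 1: An additive Gaussian model.}
For each hidden pair $\{\chi,\bar\chi\}$ choose $\theta(\chi)$ uniformly on the unit circle, independently of everything else, and put $\theta(\bar\chi)=\overline{\theta(\chi)}$. Put $\theta(\chi)=1$ if $\chi$ is exposed. The Fourier multiplier $\theta$ defines an orthogonal map $R$ of $\R^G$. Therefore
\[
Y:=\frac{R(x+v+g)}{\sigma\sqrt p}=X+Z,\qquad X:=\frac{R(x+v)}{\sigma\sqrt p},
\]
where $Z$ is standard Gaussian and independent of $(x,\theta)$.

Each $y(\chi)$ is a quadratic form in $Y$, so $f(y)$ has degree at most $2D$ in $Y$. Lemma~\ref{le:SW} gives
\begin{equation}\label{eq:SWuse}
\E(f(y)-x_a)^2\ge\Var(x_a)-\sum_{n=1}^{2D}\|K_n\|_F^2 ,
\end{equation}
where $K_n$ is the joint cumulant tensor of $x_a$ and $n$ copies of $X$. We may compute its norm in the unitary Fourier basis. With $W=\hat x+b$, its entry at $\boldsymbol\chi=(\chi_1,\dots,\chi_n)$ is
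\[
K_n(\boldsymbol\chi)=(\sigma^2k)^{-n/2}\cum\big(x_a,\theta(\chi_1)W(\chi_1),\dots,\theta(\chi_n)W(\chi_n)\big).
\]

\medskip\noindent\textbf{Step 2: Conditioning on the phases.}
Give $x_a$ the index $0$ and $W(\chi_j)$ the index $j$. For $S\subseteq\{0,\dots,n\}$, let $c_S$ be the joint cumulant of the variables indexed by $S$, and let $\Theta_S=\prod_{j\in S\setminus\{0\}}\theta(\chi_j)$. By \eqref{eq:total},
\begin{equation}\label{eq:expand}
K_n(\boldsymbol\chi)=(\sigma^2k)^{-n/2}\sum_\pi\cum(\Theta_S:S\in\pi)\prod_{S\in\pi}c_S ,
\end{equation}
where $\pi$ runs over the partitions of $\{0,\dots,n\}$.

Call the block containing $0$ the \emph{root}. Since $x$ has i.i.d.\ entries, we have the following.
\begin{itemize}
\item For the root, $|c_S|\le p|S|^{|S|}$.
\item For any other block with $|S|\ge2$, we have $|c_S|\le k|S|^{|S|}$, and $c_S=0$ unless $\prod_{j\in S}\chi_j=1$.
\item For a singleton $S=\{j\}$ with $\chi_j$ hidden, $c_S=b(\chi_j)$.
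\end{itemize}
A nonzero term of \eqref{eq:expand} has three further properties.
\begin{enumerate}
\item[(P1)] \emph{Every block other than the root is a hidden singleton or has at least three elements.} Indeed, $\Theta_S$ is constant for an exposed singleton and for a pair with $\chi_j\chi_{j'}=1$.
\item[(P2)] \emph{Every hidden character occurs in $\boldsymbol\chi$ as often as its conjugate.} Otherwise, rotating its phase would preserve the law of $\theta$ while multiplying $\cum(\Theta_S:S\in\pi)$ by a number other than $1$.
\item[(P3)] \emph{Whenever the blocks are split into two nonempty groups, some hidden pair $\{\chi,\bar\chi\}$ is represented in both.} Otherwise the two groups of variables $\Theta_S$ would be independent.
\end{enumerate}

\medskip\noindent\textbf{Step 3: Diagrams.}
Consider a nonzero term. By (P2), we can match the hidden indices in pairs $\{j,j'\}$ with $\chi_{j'}=\bar\chi_j$. Form a multigraph, with loops allowed, whose vertices are the blocks of $\pi$ and whose edges are the matched pairs. For each exposed index, add a new vertex and join it by an edge to the block containing that index.

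The new vertices and the non-root singletons are the \emph{leaves}. The other non-root blocks are the \emph{inner vertices}, and by (P1) they have degree at least three.

By (P3), the connected components can be numbered $\Gamma_0,\Gamma_1,\dots$ so that $\Gamma_0$ contains the root and the following holds. For each $i\ge1$ there are a matched index $j_i$ in $\Gamma_i$ and an index $j_i'$ in an earlier component with $\chi_{j_i}=\chi_{j_i'}$. We call $(j_i,j_i')$ the \emph{tie} of $\Gamma_i$.

A \emph{diagram} $\Gamma$ consists of a partition, a matching and a set of ties that arise in this way. Each of the three is encoded by a self-map of $\{0,\dots,n\}$, so there are at most $(n+1)^{3(n+1)}$ diagrams. A tuple $\boldsymbol\chi$ is \emph{compatible} with $\Gamma$ if
\begin{itemize}
\item matched indices carry conjugate hidden characters, and unmatched indices carry exposed ones;
\item the product of the characters at each inner vertex is $1$;
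\item tied indices carry equal characters.
\end{itemize}
Suppose that $\Gamma$ has $V$ inner vertices and $E$ edges. For compatible $\boldsymbol\chi$ define
\[
w_\Gamma(\boldsymbol\chi)=k^{2V-2E}\prod_{\text{leaves }\ell}\beta(\chi_\ell),
\]
where $\chi_\ell$ is the character on the edge at $\ell$. For other tuples put $w_\Gamma(\boldsymbol\chi)=0$.

If $o$ indices are exposed, then $n=2E-o$, and the $o$ new leaves contribute $k^o$ to $w_\Gamma$. So the bounds of Step~2 give
\[
|K_n(\boldsymbol\chi)|\le p\,\sigma^{-n}(n+1)^{2(n+1)}\sum_\Gamma w_\Gamma(\boldsymbol\chi)^{1/2}.
\]
We claim that every diagram satisfies
\begin{equation}\label{eq:claim}
\sum_{\boldsymbol\chi}w_\Gamma(\boldsymbol\chi)\le\lambda^{E/9}.
\end{equation}
Since $E\ge n/2$, the claim and the Cauchy--Schwarz inequality give, for $1\le n\le2D$,
\[
\|K_n\|_F^2\le p^2\sigma^{-2n}(n+1)^{10(n+1)}\lambda^{n/18}\le p^2t^n,\qquad t:=(4D)^{20}\sigma^{-2}\lambda^{1/18}.
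\]
The hypothesis implies $t\le2^{19}r^{1/36-20/C}$ and $r\le2^{-C}$. Hence $t\le\frac12r^{1/C}$ if $C$ is large. Summing over $n$ in \eqref{eq:SWuse} proves the theorem.

\medskip\noindent\textbf{Step 4: Proof of the claim.}
We sum over the components in reverse order. It is enough to show that a component with $E$ edges contributes at most $\lambda^{E/9}$, whatever hidden character its tie prescribes.

From now on, $V$, $E$ and $L$ denote the numbers of inner vertices, edges and leaves of one component. Let $h$ be the number of its edges outside a spanning tree. Then $E=V+L+h$ for the root component, and $E=V+L+h-1$ for the others. Combined with $2E\ge3V+L$, this gives
\begin{equation}\label{eq:euler}
E\le2L+3h\ \text{ for the root component},\qquad E\le2L+3h-3\ \text{ for the others}.
\end{equation}
So it suffices to bound each contribution by $\lambda^{(L+h)/3}$.

We use the following observation. Fix a spanning tree and one vertex, called the sink, which must be the root if the root is present. Then all characters in the component are determined by those on the edges outside the tree and those at the leaves other than the sink. Indeed, as we move toward the sink, the relation at each inner vertex determines the next edge.

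For the root component, \eqref{eq:small} and \eqref{eq:beta} now give the bound
\[
k^{-2L-2h}N^h(\lambda k^2)^L=\lambda^L\mu^{-h}\le\lambda^{L+h}.
\]
In any other component, the tie prescribes a hidden character on some edge $e$. Also $k^{2V-2E}=k^{2-2L-2h}$, and $L+h\ge2$ by \eqref{eq:euler}. There are two cases.

\smallskip\noindent\emph{Case 1: $e$ is not a bridge.} Take a spanning tree that avoids $e$. If $L=0$, the contribution is at most $k^{2-2h}N^{h-1}=\mu^{1-h}$. If $L\ge1$, take a leaf as the sink and bound its weight by $k$. The contribution is then at most
\[
k^{2-2L-2h}N^{h-1}(\lambda k^2)^{L-1}k=\lambda^{L-1}\mu^{1-h}k^{-1}.
\]
Both bounds are at most $\lambda^{L+h-1}\le\lambda^{(L+h)/2}$.

\smallskip\noindent\emph{Case 2: $e$ is a bridge.} If one side of $e$ has no leaf, multiplying the relations on that side forces the character on $e$ to be trivial. The trivial character is not hidden, so the contribution is then zero.

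Otherwise, apply the observation on each side of $e$, with a leaf as the sink. The contribution is at most
\[
k^{2-2L-2h}N^h(\lambda k^2)^{L-2}k^2=\lambda^{L-2}\mu^{-h}\le\lambda^{L+h-2}.
\]
This is enough if $L+h\ge3$. In the remaining case $L=2$ and $h=0$, so by \eqref{eq:euler} the component is the single edge $e$. Its character is hidden, and the contribution is at most $k^{-2}(\rho k)^2\le\lambda^2$. This proves \eqref{eq:claim}.
\end{proof}

\section{Recovery by one Fourier synthesis}\label{se:above}
We now show that an estimator of degree one comes within logarithmic factors of the barrier.

\begin{algo}[Fourier synthesis with a reference]\label{al:1}
\emph{Input:} the intensities $y$ and a reference $v\ne0$.
\begin{enumerate}
\item Compute $P\in\R^G$ with $\hat P(1)=0$ and $\hat P(\chi)=y(\chi)-|b(\chi)|^2$ for $\chi\ne1$.
\item Compute $T=s^{-1}P^\circ*v$.
\end{enumerate}
\emph{Output:} the vector $T$.
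\end{algo}

Some condition on $v$ is needed. For instance, if $v=\check v$, then $x$ and $\check x$ cannot be told apart. We measure the flatness and the coherence of $v$ by
\[
\kappa=\frac{\|b\|_\infty^2}{s},\qquad
\nu=\frac1s\max\big\{\|(v*\check v)^\circ\|_\infty,\ \|v*v\|_\infty,\ \|v\|_\infty^2\big\},
\]
and we put
\[
\epsilon(v)=\sqrt{\frac{\mu\log N}{s}}+\sqrt{\kappa p\log N}+\nu\log N .
\]
The next lemma allows entries that are not identically distributed. This will be needed in Section~\ref{se:below}.

\begin{lemma}\label{le:moment}
Let $\xi=u+g$, where $u$ is independent of $g$ and has independent centered entries with $|u_a|\le2$ and $\E u_a^2\le p$. Suppose that $\mu\ge\log^2N$ and $\epsilon(v)\le1$. Run Algorithm~\ref{al:1} on $y=|\hat\xi+b|^2$. Then, with $q=4\lceil\log N\rceil+2$,
\[
\|T_a-u_a\|_{L^q}\le C\epsilon(v)\quad\text{for all }a\in G.
\]
Consequently $\|T-u\|_\infty\lesssim\epsilon(v)$ with probability at least $1-N^{-3}$.
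\end{lemma}
\begin{proof}
See Appendix~\ref{ap:B}.
\end{proof}

\begin{theorem}\label{th:upper}
In the model \eqref{eq:model}, suppose that $\mu\ge\log^2N$ and $\epsilon(v)\le1$. With probability at least $1-N^{-3}$,
\[
\|T-x\|_\infty\le C\epsilon(v).
\]
In particular, if $x\in\cA_B^G$ and $\epsilon(v)\le c/B$, then rounding $T$ recovers $x$ exactly with this probability, in $O(N\log N)$ operations.

If $x\in\{0,1\}^G$ and $\epsilon(v)\le c$, then for each $a$ there is a polynomial $f$ of degree $O(\log N)$ with $\E(f(y)-x_a)^2\le N^{-3}$.
\end{theorem}

\begin{remark}
Let $b$ have constant modulus and independent random phases, subject to $b(\bar\chi)=\overline{b(\chi)}$ and $b(1)=0$. Then $\kappa\le2$, and Hoeffding's inequality gives $\nu\lesssim\sqrt{\log N/N}$ with high probability. Exact recovery follows when $s\ge CB^2\mu\log N$ and $k\le cN/(B^2\log N)$.

By Lemma~\ref{le:refs}, the same order of energy suffices for a Gaussian reference, and for a random fragment of about $\mu\log N$ atoms, provided $k\le c_BN/\log^2N$.
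\end{remark}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Apply Lemma~\ref{le:moment} to $u=x-\E x$. The constant vector $\E x$ does not affect $y$, and $|\E x_a|\le p\le\epsilon(v)$. This proves the first two assertions.

For the last one, put $j=\lceil\log N\rceil$ and
\[
\phi(t)=\sum_{l=j+1}^{2j+1}\binom{2j+1}{l}t^l(1-t)^{2j+1-l}.
\]
Let $\delta=|T_a-x_a|$. Since $\phi(1-t)=1-\phi(t)$, we have $|\phi(T_a)-x_a|\le2^{2j+1}\delta^{j+1}(1+\delta)^j$. For small $c$, the lemma gives $\|\delta\|_{L^{4j+2}}\le1/20$. H\"older's inequality then yields
\[
\E(\phi(T_a)-x_a)^2\le(0.21)^{2j}\le N^{-3}.
\]
Finally, $T_a$ has degree one in $y$.
\end{proof}

\section{Recovery below the threshold}\label{se:below}
If no reference is given, we can guess about $\mu\log N$ atoms of the signal and use them as one. In this section $x$ takes values in $\cA_B$, the law of its entries is known, and constants may depend on $B$.

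\begin{theorem}\label{th:free}
Let $b=0$ and $\sqrt N\log N\le k\le cN/\log^2N$. There is an algorithm that runs in time $\exp(C\mu\log^2N)$ and outputs a list $\cL\subseteq\cA_B^G$ containing $x$ with probability at least $1-C/N$. If $\sigma=0$, then within the same bounds it finds a signal in $\cA_B^G$ whose intensities are exactly $y$.
\end{theorem}

For $k=N^\alpha$ with $1/2<\alpha<1$, the running time is $\exp(N^{2\alpha-1+o(1)})$. Exhaustive search takes $\exp(N^{\alpha+o(1)})$.

\begin{proof}
Let $s_0=K\mu\log N$ for a large constant $K$, and put $\gamma=s_0/k$. For small $c$ we have $\gamma<1$. Put $m_0=(1-\gamma)\E x_a/(1-\gamma p)$, so that $|m_0|\le p$.

The algorithm runs through all $w\in\cA_B^G$ whose support $S$ satisfies $1\le|S|\le2s_0$. For each $w$, it takes $v$ to be $w-m_01_S$ minus its average, and runs Algorithm~\ref{al:1}. It then rounds $T+w$ to $\cA_B^G$ and adds the result to $\cL$. There are at most $\exp(Cs_0\log N)$ choices of $w$.

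To see that one choice succeeds, mark each nonzero entry of $x$ independently with probability $\gamma$. Let $S$ be the marked set and $w=x1_S$. Then
\[
x=u+m_01_G+(w-m_01_S),\qquad u:=(x-m_0)1_{G\setminus S}.
\]
Hence $y=|\hat u+\hat g+\hat v|^2$ at all nontrivial characters. The number $m_0$ is the mean of an unmarked entry. So, conditionally on $w$, the vector $u$ satisfies the hypotheses of Lemma~\ref{le:moment}.

Apply Lemma~\ref{le:refs}(a) to $w-m_01_S$. With probability at least $1-C/N$, we have $1\le|S|\le2s_0$ and
\[
\epsilon(v)\lesssim K^{-1/2}+\sqrt p\log N+(p+\mu^{-1})\log N .
\]
Lemma~\ref{le:moment} then gives $\|T+w-x\|_\infty\lesssim\epsilon(v)$ with conditional probability at least $1-N^{-3}$. This error is less than $1/(2B)$ if $K$ is large and $c$ is small. Thus $x\in\cL$.

If $\sigma=0$, we finish by testing each member of $\cL$ against $y$.
\end{proof}

The next result shows that a reference far below the threshold can select from such a list. Let $v=\tilde w$, where $w$ has i.i.d.\ $\mathcal N(0,s_0/N)$ entries and is independent of $(x,g)$. Define $P_0$ by $\hat P_0(1)=0$ and $\hat P_0(\chi)=y(\chi)$ for $\chi\neq1$, and put
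\[
U=s_0^{-1}P_0^\circ*v .
\]

\begin{theorem}\label{th:select}
Fix $\sigma\in(0,1]$. Let $\sqrt N\log N\le k\le N/\log^5N$ and $0<s_0\le k$. Let $\cL\subseteq\cA_B^G$ be a list of at most $M$ signals, computed from $y$ without using $v$. Let $z$ be its member nearest to $U$ in Euclidean norm. With probability at least $1-C/N-\PP(x\notin\cL)$,
\[
\|z-x\|_2^2\le\frac{C\mu\log^2N\,\log(NM)}{s_0}.
\]
Here $C$ depends only on $B$ and $\sigma$.
\end{theorem}

\begin{proof}
The vector $g_1=g+w$ has i.i.d.\ $\mathcal N(0,\tau p)$ entries, where $\tau=\sigma^2+s_0/k\le2$. We have $y=|\hat x+\hat g_1|^2$. Gaussian regression gives
\[
w=\frac{s_0}{\tau k}\,g_1+Z,
\]
where $Z$ is independent of $(x,g_1)$ and has i.i.d.\ centered Gaussian entries of variance at most $s_0/N$. With $v_1=\tilde g_1$, we obtain
\[
U=U_1+U_2,\qquad U_1=(\tau k)^{-1}P_0^\circ*v_1,\qquad U_2=s_0^{-1}P_0^\circ*\tilde Z .
\]

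To estimate $U_1$, regard $y$ as noiseless data with reference $v_1$, and let $T$ be the corresponding output of Algorithm~\ref{al:1}. Then
\[
U_1=\frac{\|v_1\|_2^2}{\tau k}\,T+\frac{(v_1*\check v_1)^\circ*v_1}{\tau k}.
\]
By Lemma~\ref{le:refs}(b), with probability at least $1-C/N$, the coefficient of $T$ is $1+o(1)$, the last term has entries $O(\sqrt p\log^2N)=o(1)$, and $\epsilon(v_1)=o(1)$. By Theorem~\ref{th:upper}, $\|U_1-x\|_\infty\le1/(4B)$ with probability at least $1-C/N$.

Next, Lemma~\ref{le:conc} gives $\max_\chi y(\chi)\lesssim k\log N$ with probability at least $1-1/N$. Condition on $(x,g_1)$ in this event, which fixes $\cL$ and $P_0$. For fixed $d$, the variable $\ip{U_2,d}$ is centered Gaussian with variance $\lesssim(\mu/s_0)\|d\|_2^2\log^2N$. So, with conditional probability at least $1-1/N$,
\begin{equation}\label{eq:U2}
|\ip{U_2,d}|\lesssim\|d\|_2\log N\sqrt{\mu\log(NM)/s_0}\qquad\text{for all }d\in\cL-x .
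\end{equation}

Now take $d=z-x$. Its entries are multiples of $1/B$, so $\|d\|_1\le B\|d\|_2^2$. If $x\in\cL$, the choice of $z$ gives
\[
\|d\|_2^2\le2\ip{U-x,d}\le\tfrac12\|d\|_2^2+2\ip{U_2,d}.
\]
Combining this with \eqref{eq:U2} proves the theorem.
\end{proof}

\begin{remark}
The proof shows that $y$ alone is reference-free data with noise level $\sqrt\tau\le2$. This has two consequences.

First, we may take the list of Theorem~\ref{th:free}. If $s_0\ge p\mu\log^5N$, we obtain $\|z-x\|_2^2=o(k)$ in time $\exp(O(\mu\log^2N))$. So for energies between $k^3/N^2$ and $k^2/N$, up to logarithmic factors, almost exact recovery is possible while polynomials of polylogarithmic degree achieve nothing.

Second, suppose that some algorithm solves the noisy crystallographic problem up to translation, reflection and sign. It supplies a list with $M\le4N$. Hence it solves the affine problem with $s_0=1$ to squared error $o(k)$, at polynomial extra cost. If the barrier of Theorem~\ref{th:lower} extends to all polynomial-time algorithms, then no such algorithm runs in polynomial time for $N^{1/2+\varepsilon}\le k\le N/\log^5N$.
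\end{remark}

\section{Discussion}\label{se:disc}
We have located the reference energy at which Fourier affine phase retrieval of a sparse periodic signal becomes easy for low-degree methods. The same quantity $k^2/N$ controls the exponent of a provable algorithm for the problem without a reference. Theorem~\ref{th:lower} is unconditional for polynomials. For general algorithms it is evidence and not a proof, and it does not cover exact data.

Several questions remain. The upper and lower energy bounds differ by a polylogarithmic factor, and we expect the true threshold to be a constant multiple of $\mu$. Our lower bound reaches degree $\mu^c$, whereas Theorem~\ref{th:free} and the experiments of \cite{ELB} suggest degree about $\mu$. Theorem~\ref{th:free} produces a solution or a list, and we have not addressed uniqueness. Finally, the lower bound holds at every density, but the algorithms require $k/N$ to be at most an inverse logarithm.

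\appendix
\section{Preliminaries and supporting lemmas}\label{ap:A}
The first lemma is \cite[Theorem 2.2]{SW} in tensor form. We include its short proof.

\begin{lemma}\label{le:SW}
Let $(\eta,X)$ be a bounded random element of $\R\times\R^N$, and let $Z$ be an independent standard Gaussian vector. Let $K_n$ have entries $\cum(\eta,X_{i_1},\dots,X_{i_n})$. Every polynomial $f$ of degree at most $D$ satisfies
\[
\E(f(X+Z)-\eta)^2\ge\Var(\eta)-\Lambda,\qquad\Lambda:=\sum_{n=1}^D\frac{\|K_n\|_F^2}{n!}.
\]
\end{lemma}
\begin{proof}
We may assume $\E\eta=0$. Put $F(z)=\E f(X+z)$. As power series in $u$,
\[
\E\big[\eta e^{\ip{X,u}}\big]=\E\big[e^{\ip{X,u}}\big]\sum_{n\ge1}\frac{\ip{K_n,u^{\otimes n}}}{n!}.
\]
Substituting $u=\nabla$ and applying both sides to $f$ gives
\[
\E[\eta f(X+Z)]=\sum_{n=1}^D\frac{\ip{K_n,\E\nabla^nF(Z)}}{n!}.
\]
By Parseval's identity for Hermite polynomials and Jensen's inequality,
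\[
\sum_{n\ge0}\frac{\|\E\nabla^nF(Z)\|_F^2}{n!}=\E F(Z)^2\le\E f(X+Z)^2 .
\]
Hence $\E[\eta f(X+Z)]\le\Lambda^{1/2}\|f(X+Z)\|_{L^2}$. Expanding the square completes the proof.
\end{proof}

\begin{lemma}\label{le:conc}
Let $\xi=u+g$ be as in Lemma~\ref{le:moment}. For $q\ge2$, every vector $d$ and every matrix $H$,
\begin{align}
\|\ip{d,\xi}\|_{L^q}&\lesssim\sqrt{qp}\,\|d\|_2+q\|d\|_\infty,\label{eq:lin}\\
\big\|\,\|H\xi\|_2\big\|_{L^q}&\lesssim\sqrt p\,\|H\|_F+\sqrt q\,\|H\|_{\rm op}.\label{eq:norm}
\end{align}
\end{lemma}
\begin{proof}
By the triangle inequality, we may treat $u$ and $g$ separately. The first bound is the moment form of Bernstein's inequality and of the Gaussian tail bound.

For the second, the function $z\mapsto\|Hz\|_2$ is convex and $\|H\|_{\rm op}$-Lipschitz, and its mean at $u$ or $g$ is $O(\sqrt p\|H\|_F)$. Such a function exceeds its mean by $t$ with probability at most $\exp(-ct^2/\|H\|_{\rm op}^2)$, both for Gaussian and for bounded independent coordinates \cite[Theorems 5.6 and 6.10]{BLM}.
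\end{proof}

\begin{lemma}\label{le:refs}
Let $w\in\R^G$ have i.i.d.\ entries and let $v=\tilde w$. Each of the following holds with probability at least $1-C/N$.
\begin{enumerate}
\item[(a)] Suppose that $\PP(w_a\ne0)=s_0/N$, where $\log^2N\le s_0\le c_BN$, and that nonzero entries satisfy $1/(2B)\le|w_a|\le2$. Then the support $S$ of $w$ satisfies $s_0/2\le|S|\le2s_0$. Moreover, with constants depending on $B$,
\[
s\asymp s_0,\qquad\kappa\lesssim\log N,\qquad\nu\lesssim\frac{s_0}N+\frac{\log N}{s_0}.
\]
\item[(b)] Suppose that $w_a\sim\mathcal N(0,s_0/N)$. Then
\[
\Big|\frac s{s_0}-1\Big|+\nu\lesssim\sqrt{\frac{\log N}N},\qquad\kappa\lesssim\log N,\qquad\|(v*\check v)^\circ*v\|_\infty\lesssim\frac{s_0^{3/2}\log^2N}{\sqrt N}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases, Bernstein's inequality or the Gaussian tail bound gives $\|b\|_\infty^2\lesssim s_0\log N$, after a union bound over $\chi\ne1$.

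(a) The bound on $|S|$ is Chernoff's inequality. Removing the average of $w$ changes each entry of $w*\check w$ and $w*w$ by $N^{-1}(\sum_aw_a)^2\lesssim s_0^2/N$. In particular $s\asymp s_0$. Also $\|v\|_\infty\le4$.

It remains to bound $|S\cap(S+t)|$ for $t\ne0$, and $|S\cap(t-S)|$ for all $t$. The pairs $\{a,a+t\}$ split into at most three families of disjoint pairs. The pairs $\{a,t-a\}$ are disjoint, and at most $8$ of them are singletons. Apply Chernoff's inequality to each family and take a union bound over $t$. All these intersections then have size $O(s_0^2/N+\log N)$.

(b) Each entry of $v*\check v$ and $v*v$ is a quadratic form in $w$ whose matrix has operator norm at most $1$. Its trace is $N-1$ for $s=(v*\check v)_0$, and $O(1)$ in all other cases. The first estimate follows by diagonalizing these forms and applying Bernstein's inequality, together with $\|v\|_\infty^2\lesssim s_0\log N/N$.

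Finally, $(v*\check v)^\circ*v$ has Fourier coefficients $(|b|^2-s)b$, of modulus $O((s_0\log N)^{3/2})$. The law of $b$ is invariant under independent sign changes on conjugate pairs, and these changes preserve $s$. Hoeffding's inequality for the signs gives the last estimate.
\end{proof}

\section{Proof of the technical result in Section \ref{se:above}}\label{ap:B}
\begin{proof}[Proof of Lemma \ref{le:moment}]
Since $b(1)=0$, expanding $y-|b|^2$ gives
\[
P=\xi*\check\xi+\xi*\check v+\check\xi*v-\hat\xi(1)^2/N .
\]
Remove the entry at the origin and convolve with $v$. Using $\sum_av_a=0$ and $(v*\check v)_0=s$, we obtain
\begin{equation}\label{eq:error}
s(T-\xi)=(\xi*\check\xi)^\circ*v+\xi*(v*\check v)^\circ+\check\xi*(v*v)-2\ip{\xi,v}v+\frac{\hat\xi(1)^2}N\,v .
\end{equation}
We bound each term at a fixed site $i$. Note that $\kappa\ge1$ and $q^2\lesssim\mu\le k$.

We have $\|v*\check v\|_2=\|v*v\|_2\le\sqrt\kappa\,s$ and $\|v\|_\infty^2\le\min(\nu,1)s$. By \eqref{eq:lin}, the second, third and fourth terms of \eqref{eq:error} have $L^q$ norm
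\[
\lesssim s\big(\sqrt{\kappa pq}+\nu q\big)\lesssim s\,\epsilon(v).
\]
Also $\|\hat\xi(1)\|_{L^{2q}}^2\lesssim qk$, so the last term has $L^q$ norm $\lesssim qp\sqrt s\lesssim\sqrt{q\mu s}\lesssim s\,\epsilon(v)$.

The first term is
\[
Q=\sum_{a\ne a'}\xi_a\xi_{a'}v_{i-a+a'} .
\]
For a uniformly random subset $I\subseteq G$, we have $Q=4\E_IQ_I$, where
\[
Q_I=\sum_{a\in I}\xi_ad_a,\qquad d_a=\sum_{a'\notin I}v_{i-a+a'}\xi_{a'} .
\]
It suffices to bound $Q_I$ for fixed $I$. The vector $d$ is independent of $(\xi_a)_{a\in I}$. It is the image of $\xi$ under a submatrix of a convolution operator, with Frobenius norm at most $\sqrt{Ns}$ and operator norm at most $\sqrt{\kappa s}$. By \eqref{eq:norm}, \eqref{eq:lin} and $N^{1/q}\le e$,
\[
\big\|\|d\|_2\big\|_{L^q}\lesssim\sqrt{ks}+\sqrt{q\kappa s},\qquad
\big\|\|d\|_\infty\big\|_{L^q}\lesssim\sqrt{qps}+q\sqrt{\nu s}.
\]
Applying \eqref{eq:lin} conditionally on $d$ gives
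\[
\|Q\|_{L^q}\lesssim\sqrt{qs}\,\big(\sqrt\mu+\sqrt{\kappa pq}+q\sqrt p+q\sqrt{\nu q}\big).
\]
Since $\epsilon(v)\le1$, we have $\kappa pq\lesssim1$ and $\nu q\lesssim1$. As $q\lesssim\sqrt\mu$, the right side is $\lesssim\sqrt{q\mu s}\lesssim s\,\epsilon(v)$.

Thus $\|T_i-\xi_i\|_{L^q}\lesssim\epsilon(v)$. Since $\|g_i\|_{L^q}\lesssim\sqrt{qp}\lesssim\epsilon(v)$, the same bound holds for $T_i-u_i$. Markov's inequality and a union bound give the uniform estimate, with failure probability at most $Ne^{-q}\le N^{-3}$.
\end{proof}

\end{document}
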